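\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]
\DeclareMathOperator{\dom}{dom}
\newcommand{\cont}{\mathfrak c}

\title[The limits of a common extension]{The limits of a common extension of Arhangel'skii's Theorem and the Hajnal-Juh\'asz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the Bella-Spadaro inequality $|X|\le 2^{pwL_c(X)\chi(X)}$ for Hausdorff spaces to $|X|\le\chi(X)^{pwL_c(X)\psi_c(X)ot(X)}$, and we correct and extend their theorem on $G_\kappa$-modifications. We then show in ZFC that the natural weakenings of the covering hypothesis fail. There is a first-countable Hausdorff space of size $\cont^+$ with $wL_c(X)=\omega$, which solves a problem of Arhangel'skii. There are arbitrarily large strictly quasi-Lindel\"of Hausdorff spaces of character at most $\cont$, which answers three questions of Bella and Spadaro. Finally, there are zero-dimensional first-countable weakly Lindel\"of spaces of arbitrarily large non-measurable size. This solves the 1978 problem of Bell, Ginsburg and Woods, and the restriction on the size is necessary.
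\end{abstract}
\maketitle

\section{Introduction}

All spaces in this paper are Hausdorff. Our starting point is a pair of classical bounds on the size of a space.

\begin{theorem} (Arhangel'skii \cite{A69}; Hajnal and Juh\'asz \cite{HJ}) Every space $X$ satisfies $|X|\le 2^{L(X)\chi(X)}$ and $|X|\le 2^{c(X)\chi(X)}$.
\end{theorem}

To obtain both at once, one needs a covering invariant lying below the Lindel\"of degree $L(X)$ and the cellularity $c(X)$. Four candidates have been considered.

\begin{definition} Let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item $wL(X)\le\kappa$ if every open cover of $X$ has a subfamily of size $\le\kappa$ with dense union.
\item $wL_c(X)\le\kappa$ if every open family covering a closed set $F$ has a subfamily $\mathcal V$ of size $\le\kappa$ with $F\subseteq\overline{\bigcup\mathcal V}$.
\item $pwL_c(X)\le\kappa$ if, whenever an open family $\bigcup_{i\in I}\mathcal U_i$ covers a closed set $F$, there are $\mathcal V_i\in[\mathcal U_i]^{\le\kappa}$ with $F\subseteq\bigcup_{i\in I}\overline{\bigcup\mathcal V_i}$.
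\item $X$ is \emph{strictly $\kappa$-quasi-Lindel\"of} if the previous condition holds whenever $|I|\le\kappa$. The least such $\kappa$ is $sqL(X)$.
\end{itemize}
\end{definition}

The spaces with countable $wL$, $wL_c$ and $sqL$ are called \emph{weakly Lindel\"of}, \emph{quasi-Lindel\"of} and \emph{strictly quasi-Lindel\"of}, respectively. We have
$$wL(X)\le wL_c(X)\le sqL(X)\le pwL_c(X)\le\min\{L(X),c(X)\}.$$

Bell, Ginsburg and Woods \cite{BGW} proved $|X|\le 2^{wL(X)\chi(X)}$ for normal spaces, refuted it for Hausdorff spaces, and asked about regular ones. Arhangel'skii \cite{A79} proved $|X|\le 2^{wL_c(X)\chi(X)}$ for regular spaces, and Alas \cite{Al} did so for Urysohn spaces. This left the Hausdorff case, to which we refer as Arhangel'skii's problem. See \cite{Ho,BS,BCG} for these two problems and for partial results. Later Arhangel'skii \cite{A95} showed that first-countable strictly quasi-Lindel\"of spaces have size at most $\cont$. A unification valid for all cardinals came with the largest of the four invariants.

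\begin{theorem}\label{bs} (Bella and Spadaro \cite{BS}) Every space $X$ satisfies $|X|\le 2^{pwL_c(X)\chi(X)}$.
\end{theorem}

This was derived from a result on covers by $G_\kappa$-sets, variants of which are due to Bella and Carlson and to Carlson (see \cite[Theorem 4.3]{C}). Bella, Carlson and Spadaro \cite{BCS} then replaced $\chi(X)$ in Theorem \ref{bs} with the Hausdorff pseudocharacter $H\psi(X)$. Recently Fernandes and Messias \cite{FM} adapted that proof to spaces whose strongly discrete sets have Lindel\"of closures.

In Section 2 we extend the covering theorem of \cite{BS}, whose statement needs a correction. We also prove a cardinal bound which contains the one in \cite{BCS} and moves the character out of the exponent. Here $\psi_c$ is the closed pseudocharacter and $ot$ is the o-tightness, and $\psi_c(X)\cdot ot(X)\le\chi(X)$.

\begin{theorem}\label{A} Every space $X$ satisfies $|X|\le\chi(X)^{pwL_c(X)\cdot\psi_c(X)\cdot ot(X)}$.
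\end{theorem}

The improvement one would most like is to replace $pwL_c$ in Theorem \ref{bs} with $wL_c$, or at least with $sqL$, and for regular spaces with $wL$. Our main results show that all three statements are false in ZFC. We call a cardinal \emph{non-measurable} if it carries no countably complete free ultrafilter. Thus $\cont^+$ is non-measurable, and if there are no measurable cardinals then every cardinal is.

\begin{theorem}\label{B} For an infinite cardinal $\lambda$ the following are equivalent.
\begin{enumerate}
\item $\lambda$ is non-measurable.
\item There is a zero-dimensional weakly Lindel\"of Moore space of size at least $\lambda$.
\item There is a regular first-countable weakly Lindel\"of space of size at least $\lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{C} There is a first-countable quasi-Lindel\"of space of size $\cont^+$.
\end{theorem}

\begin{theorem}\label{D} For every infinite $\lambda=\lambda^\omega$ there is a strictly quasi-Lindel\"of space of size $\lambda$ and character at most $\cont$.
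\end{theorem}

Theorem \ref{B} settles the problem of Bell, Ginsburg and Woods, and Theorem \ref{C} settles that of Arhangel'skii. Theorem \ref{D} answers Questions 3.2, 3.3 and 3.4 of \cite{BS}.

Our terminology follows \cite{En}. Elementary submodels are used only in Section 2, and \cite{Dow} has all the background needed.

\section{Sharper bounds for $G_\kappa$-covers and for the cardinality}

In the results of this section $\kappa$ and $\lambda$ are infinite cardinals with $\lambda^\kappa=\lambda$. A \emph{$G^c_\kappa$-set} is a set of the form $\bigcap_{\alpha<\kappa}U_\alpha=\bigcap_{\alpha<\kappa}\overline{U_\alpha}$ with every $U_\alpha$ open. These sets are a base for a space $X^c_\kappa$. We recall four invariants.
\begin{itemize}
\item $\psi_c(X)\le\kappa$ if every singleton is a $G^c_\kappa$-set.
\item $H\psi(X)\le\kappa$ if one can fix $\kappa$ open neighbourhoods of each point so that distinct points have disjoint neighbourhoods among those fixed.
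\item $ot(X)\le\kappa$ if, whenever $\mathcal U$ is an open family and $x\in\overline{\bigcup\mathcal U}$, there is $\mathcal V\in[\mathcal U]^{\le\kappa}$ with $x\in\overline{\bigcup\mathcal V}$. Note that $ot(X)\le\min\{t(X),c(X)\}$.
\item $wt(X)\le\kappa$ if $X$ has a cover $\mathcal C$ of size $\le2^\kappa$ such that, for each $C\in\mathcal C$, $t(C)\le\kappa$ and every point of $X$ is in the closure of a subset of $C$ of size $\le 2^\kappa$.
\end{itemize}

Suppose each $x\in X$ is given a family $\mathcal N_x$ of at most $\lambda$ subsets of $X$. For $A\subseteq X$ let $\mathcal N(A)$ consist of the unions of at most $\kappa$ members of $\bigcup_{a\in A}\mathcal N_a$. We call $X$ \emph{$(\kappa,\lambda)$-tight} if the families can be chosen so that, whenever $x\in\overline A$ and $U$ is an open neighbourhood of $x$, some $P\in\mathcal N(A)$ satisfies $P\subseteq U$ and $x\in\overline P$. The next proposition isolates arguments used in \cite{C} and \cite{GTT}.

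\begin{proposition}\label{tight} Each of the following implies that $X$ is $(\kappa,\lambda)$-tight.
\begin{enumerate}
\item $t(X)\le\kappa$, or more generally $wt(X)\le\kappa$.
\item $ot(X)\le\kappa$ and $\pi\chi(X)\le\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $a\in X$ and $C\in\mathcal C$ choose $S_{a,C}\in[C]^{\le2^\kappa}$ with $a\in\overline{S_{a,C}}$. Let $\mathcal N_a$ consist of the singletons of points of $\bigcup_CS_{a,C}$. If $x\in\overline A\cap U\cap C$, then $x$ is in the closure of $U\cap\bigcup_{a\in A}S_{a,C}$, and $t(C)\le\kappa$ applies.

(2) Let $\mathcal N_a$ be a local $\pi$-base at $a$. The union of those members of $\bigcup_{a\in A}\mathcal N_a$ which lie in $U$ has $A\cap U$, and hence $x$, in its closure. Now use $ot(X)\le\kappa$.
\end{proof}

A \emph{suitable model} is an elementary submodel $M$ of a large $H(\theta)$ which contains $X$, its topology and the objects under discussion, and satisfies $|M|=\lambda$, $\lambda+1\subseteq M$ and $[M]^{\le\kappa}\subseteq M$. Members of $M$ of size $\le\lambda$ are subsets of $M$, so $\mathcal N(X\cap M)\subseteq M$. The following lemma is the core of the argument in \cite{BS}.

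\begin{lemma}\label{core} Let $X$ be strictly $\kappa$-quasi-Lindel\"of and $M$ suitable. Let $\mathcal V$ be a family of at most $\kappa$ open sets with a common point. Then there is $x\in\overline{X\cap M}$ such that every open $U\in M$ containing $x$ meets every member of $\mathcal V$.
\end{lemma}

\begin{proof}
For $V\in\mathcal V$ let $\mathcal U_V$ be the family of open sets in $M$ disjoint from $V$. If the lemma fails, then $\bigcup_V\mathcal U_V$ covers $\overline{X\cap M}$. So there are $\mathcal U'_V\in[\mathcal U_V]^{\le\kappa}$ such that $E=\bigcup_V\overline{\bigcup\mathcal U'_V}$ contains $X\cap M$. Since $[M]^{\le\kappa}\subseteq M$, we have $E\in M$, and elementarity gives $E=X$. But $E$ misses $\bigcap\mathcal V$.
\end{proof}

\begin{theorem}\label{cover} Let $X$ be strictly $\kappa$-quasi-Lindel\"of and $(\kappa,\lambda)$-tight. Then every cover $\mathcal F$ of $X$ by $G^c_\kappa$-sets has a subfamily of size $\le\lambda$ whose union meets every non-empty compact set of character $\le\kappa$ in $X$.
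\end{theorem}

\begin{proof}
Let $M$ be suitable. We show that $\mathcal F\cap M$ works.

\medskip
\noindent{\bf Claim.} Every $x\in\overline{X\cap M}$ belongs to a member of $\mathcal F\cap M$.

\begin{proof}[Proof of the Claim]
Take $G=\bigcap_{\alpha<\kappa}U_\alpha=\bigcap_{\alpha<\kappa}\overline{U_\alpha}$ in $\mathcal F$ with $x\in G$. Choose $P_\alpha\in\mathcal N(X\cap M)$ with $P_\alpha\subseteq U_\alpha$ and $x\in\overline{P_\alpha}$. The set $P=\bigcap_\alpha\overline{P_\alpha}$ is in $M$, and $x\in P\subseteq G$. By elementarity some member of $\mathcal F\cap M$ contains $P$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Let $K\neq\emptyset$ be compact, with a base $\mathcal V$ of at most $\kappa$ open neighbourhoods. Take $x$ as in Lemma \ref{core}, and $G\in\mathcal F\cap M$ containing $x$. Write $G=\bigcap_\alpha U_\alpha=\bigcap_\alpha\overline{U_\alpha}$ with all $U_\alpha\in M$. If $G\cap K=\emptyset$, then by compactness some finite intersection $U$ of the $U_\alpha$ has $\overline U\cap K=\emptyset$. Then $U$ misses a member of $\mathcal V$, although $x\in U\in M$. This is a contradiction.
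\end{proof}

In particular the subfamily covers \emph{all} points of character $\le\kappa$. The next corollary strengthens \cite[Theorem 4.3]{C}, which concerns covers by compact sets and gives density in $X$.

\begin{corollary}\label{pct} Suppose, in addition, that $X$ is a union of compact sets of character $\le\kappa$. Then $wL(X^c_\kappa)\le\lambda$.
\end{corollary}

\begin{proof}
A non-empty $G^c_\kappa$-set $G$ meets some compact set $K$ of character $\le\kappa$. The compact set $G\cap K$ has character $\le\kappa$ in $K$, and hence in $X$ \cite[3.1.E]{En}. So the subfamily given by Theorem \ref{cover} meets $G$.
\end{proof}

We now turn to the cardinality.

\begin{theorem}\label{card} Let $X$ be strictly $\kappa$-quasi-Lindel\"of. Suppose that each $x\in X$ has families $\mathcal V_x$ and $\mathcal W_x$ of open neighbourhoods, of sizes $\le\kappa$ and $\le\lambda$ respectively, and a family $\mathcal N_x$ of at most $\lambda$ subsets of $X$, such that:
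\begin{enumerate}
\item[(a)] if $x\ne y$, then some member of $\mathcal V_x$ misses some member of $\mathcal W_y$;
\item[(b)] if $x\in\overline A$ and $V\in\mathcal V_x$, then some $P\in\mathcal N(A)$ with $P\subseteq V$ meets every member of $\mathcal W_x$.
\end{enumerate}
Then $|X|\le\lambda$.
\end{theorem}

\begin{proof}
Let $M$ be suitable and $x\in\overline{X\cap M}$. For $V\in\mathcal V_x$ take $P_V$ as in (b), with $A=X\cap M$. Then $\{P_V:V\in\mathcal V_x\}\in M$. By (a), $x$ is the only point $y$ such that every member of $\mathcal W_y$ meets every $P_V$. Hence $x\in M$, and so $X\cap M$ is closed.

Given $p\in X$, Lemma \ref{core} applied to $\mathcal V_p$ now yields a point $x\in X\cap M$. As $\mathcal W_x\subseteq M$, every member of $\mathcal W_x$ meets every member of $\mathcal V_p$. By (a), $p=x\in M$. Thus $X\subseteq M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
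Let $\kappa=pwL_c(X)\cdot\psi_c(X)\cdot ot(X)$ and $\lambda=\chi(X)^\kappa$. Let $\mathcal V_x$ witness $\psi_c(X)\le\kappa$, let $\mathcal W_x$ be a local base, and take $\mathcal N_x$ from Proposition \ref{tight}(2). Theorem \ref{card} applies.
\end{proof}

The same proof works with $wt(X)$ in place of $ot(X)$. To recover the inequality $|X|\le 2^{pwL_c(X)H\psi(X)}$ of \cite{BCS}, take $\lambda=2^\kappa$ and $\mathcal N_x=\{\{x\}\}$, and let $\mathcal V_x=\mathcal W_x$ witness $H\psi(X)\le\kappa$ and be closed under finite intersections.

The two remarks below use a space of the kind introduced by Uspenskii \cite{U}. Let $\nu>\cont$, and let $Q_1,Q_2,\dots$ be disjoint countable dense subsets of $(0,1]$. Let $Y_\nu$ consist of those $y\in[0,1]^\nu$ which, for some $n\ge1$, have exactly $n$ non-zero coordinates, all with values in $Q_n$. This space has size $\nu$. It is dense in the cube, so it is ccc and $\pi\chi(Y_\nu)=\chi(Y_\nu)=\nu$. It lies in a $\Sigma$-product, so it is countably tight. Each point is determined by its non-zero coordinates, so it is a $G_\delta$.

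Note also that $pwL_c(X)=\omega$ whenever $X$ is the union of a ccc subspace $Y$ and a Lindel\"of subspace $L$. Indeed, choose from each $\mathcal U_i$ countably many sets whose union has $Y\cap\bigcup\mathcal U_i$ in its closure, and add countably many sets covering $F\cap L$.

\medskip
\noindent{\bf Remark 1.} Theorem \ref{A} can be sharp where the earlier bounds are not. Let $\nu=\beth_{\omega_1}$, and let $X$ be the sum of $Y_\nu$ and the Aleksandroff duplicate of $[0,1]$. Theorem \ref{A} gives $\nu^\omega=\nu=|X|$. Since $\nu$ is a strong limit, every valid bound of the form $2^\mu$, including those of \cite{BS} and \cite{BCS}, is at least $2^\nu$. Sun's bound $\pi\chi(X)^{c(X)\psi_c(X)}$ \cite{Sun} is at least $\nu^{\omega_1}>\nu$. The same holds for the bound $\pi\chi(X)^{aL_c(X)\psi_c(X)ot(X)}$ of \cite{GTT}, because $aL_c(X)=L(X)>\omega$.

\medskip
\noindent{\bf Remark 2.} Theorem 9 of \cite{BS} (arXiv version) asserts that $wL(X^c_\kappa)\le2^\kappa$ if $t(X)\cdot pwL_c(X)\le\kappa$ and the points of character $\le\kappa$ are dense. Its proof gives a subfamily whose union is dense in $X$. That is enough for Theorem \ref{bs}, and it is a special case of Theorem \ref{cover}. Density in $X^c_\kappa$, however, can fail.

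Let $K_n$ be the compact set of points of $[0,1]^\nu$ with at most $n$ non-zero coordinates. Put $K=\bigcup_{n\ge1}K_n\times\{1/n\}$ and $T=K\cup(Y_\nu\times\{0\})$. Let $X$ be the subspace of the Aleksandroff duplicate of $T$ consisting of $T$ and the isolated twins of the points of $K$. Then $X$ is Tychonoff and countably tight. Its isolated points are dense, because $K$ is dense in $T$ and has no isolated points. The duplicates $D_n$ of the sets $K_n\times\{1/n\}$ are compact and open, and $X\setminus\bigcup_nD_n=Y_\nu\times\{0\}$. Hence $pwL_c(X)=\omega$. But the $D_n$ and the singletons of $Y_\nu\times\{0\}$ partition $X$ into $\nu$ many $G^c_\omega$-sets, so $wL(X^c_\omega)\ge\nu$.

\section{Large regular weakly Lindel\"of spaces}

This section proves Theorem \ref{B}. Non-measurability enters the construction through the following lemma.

\begin{lemma}\label{ultra} Let $T$ be an infinite set of non-measurable size, let $m:\omega^T\to\omega$, and let $j\ge1$. There are finite sets $\Phi\subseteq\omega^T$ and $E\subseteq T$ such that, for every $G\in[T\setminus E]^{\le j}$, some $\phi\in\Phi$ satisfies $\phi(y)>m(\phi)$ for all $y\in G$.
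\end{lemma}

\begin{proof}
Suppose not. Then the sets $(T\setminus\{t\})^j$, for $t\in T$, together with the sets
$$S_\phi=\{(y_1,\dots,y_j)\in T^j:\min_i\phi(y_i)\le m(\phi)\},\qquad\phi\in\omega^T,$$
have the finite intersection property. Let $u$ be an ultrafilter on $T^j$ containing all of them. Its projections $u_1,\dots,u_j$ are free, so they are not countably complete. Hence there are $\phi_i\in\omega^T$ with $\{y:\phi_i(y)>k\}\in u_i$ for every $k<\omega$. For $\phi=\max_i\phi_i$ the complement of $S_\phi$ belongs to $u$, a contradiction.
\end{proof}

As in a Pixley-Roy hyperspace, neighbourhoods in our space will consist of extensions of finite objects.

\begin{proof}[Proof of Theorem \ref{B}, $(1)\Rightarrow(2)$]
We define disjoint sets $X_n$ by recursion, and write $X_{<n}=\bigcup_{k<n}X_k$. The points of $X_n$ have \emph{level} $n$. Each $x\in X_n$ carries a function $\phi_x:X_{<n}\to\omega$ and a finite partial function $q_x$ from $X_{<n}$ to $\omega$. A \emph{condition} is a function $q$ from a finite set of points to $\omega$ such that:
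\begin{enumerate}
\item[(C1)] $q_x\subseteq q$ for every $x\in\dom q$;
\item[(C2)] distinct points of $\dom q$ have distinct levels;
\item[(C3)] if $x,y\in\dom q$, $y$ has lower level than $x$, and $y\notin\dom q_x$, then $\max\{q(x),q(y)\}<\phi_x(y)$.
\end{enumerate}
Let $X_0=\{0\}\times\lambda$, with $q_x=\phi_x=\emptyset$. For $n\ge1$ let $X_n$ be the set of \emph{all} triples $x=(n,q,\phi)$, where $q$ is a condition with domain in $X_{<n}$ and $\phi:X_{<n}\to\omega$. Put $q_x=q$ and $\phi_x=\phi$. By Ulam's theorem $2^\mu$ is non-measurable whenever $\mu$ is, so every $X_{<n}$ has non-measurable size.

Let $X=\bigcup_nX_n$, and for $x\in X$ and $m<\omega$ put
$$U_m(x)=\{x\}\cup\{z\in X:x\in\dom q_z\text{ and }q_z(x)\ge m\}.$$
By (C1), $w\in U_0(z)$ implies $q_z\subseteq q_w$. Hence $z\in U_m(x)\setminus\{x\}$ implies $U_0(z)\subseteq U_m(x)$. So there is a topology on $X$ in which the sets $U_m(x)$ form a decreasing open base at $x$. It is $T_1$, as $\bigcap_mU_m(x)=\{x\}$.

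\medskip
\noindent{\bf Claim 1.} $X$ is a zero-dimensional Moore space.

\begin{proof}[Proof of Claim 1]
Let $z\notin U_m(x)$. We find $k$ with $U_k(z)\cap U_m(x)=\emptyset$.

If $x\in\dom q_z$, then $q_z(x)<m$. Every $w\in U_0(z)$ has $q_w(x)=q_z(x)$, so $k=0$ works. If $z\in\dom q_x$, then $k=q_x(z)+1$ works for the same reason. In the remaining case, any $w\in U_k(z)\cap U_m(x)$ has $x,z\in\dom q_w$ and $q_w(z)\ge k$. If $x$ and $z$ have the same level, this contradicts (C2). Otherwise it contradicts (C3), once $k$ is taken to be whichever of $\phi_x(z)$ and $\phi_z(x)$ is defined.

So each $U_m(x)$ is clopen. If $m$ exceeds all values of $q_z$, then $U_m(z)$ is the only member of the cover $\{U_m(x):x\in X\}$ containing $z$. These covers therefore form a development.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent{\bf Claim 2.} For every $m:X\to\omega$ there is a countable $A\subseteq X$ such that $\bigcup_{a\in A}U_{m(a)}(a)$ is dense.

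\begin{proof}[Proof of Claim 2]
Let $n,j\ge1$, and let $r$ be a condition with domain in $X_{<n}$. Apply Lemma \ref{ultra} to $T=X_{<n}$, the number $j$, and the function $\phi\mapsto\max\{j,m(n,r,\phi)\}$. With the resulting $\Phi$ and $E$, put
$$A(r,n,j)=E\cup\{(n,r,\phi):\phi\in\Phi\}.$$
Only countably many conditions have their domain in a given countable set. So, closing off in $\omega$ steps, we get a countable $A\subseteq X$ such that $\dom q_a\subseteq A$ for all $a\in A$, and $A(r,n,j)\subseteq A$ whenever $\dom r\subseteq A\cap X_{<n}$.

Consider a basic open set $U_k(z)$. The function $q=q_z\cup\{(z,k)\}$ is a condition, and by the first property of $A$ so is $r=q\restriction A$. Let $G=\dom q\setminus A$. Choose $n$ with $\dom q\subseteq X_{<n}$, and $j\geq1$ at least as large as $|G|$ and all values of $q$. Since $G$ misses $A(r,n,j)$, there is $a=(n,r,\phi)\in A$ with
$$\phi(y)>\max\{j,m(a)\}\quad\text{for all }y\in G.$$

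Then $q'=q\cup\{(a,m(a))\}$ is a condition. Indeed, (C1) holds because $q_a=r\subseteq q$, and (C2) holds because $a$ has level $n$. The only new instances of (C3) concern $a$ and points $y\in G$, and they follow from the displayed inequality. Any $w\in X_{n+1}$ with $q_w=q'$ lies in $U_k(z)\cap U_{m(a)}(a)$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Every open cover is refined by one of the form $\{U_{m(x)}(x):x\in X\}$. Thus $X$ is weakly Lindel\"of, and clearly $|X|\ge\lambda$.
\end{proof}

The implication $(2)\Rightarrow(3)$ is trivial. A cardinal is non-measurable exactly when there is no measurable cardinal less than or equal to it. So $(3)\Rightarrow(1)$ follows from the next bound.

\begin{proposition} If $X$ is regular, $\theta$ is a measurable cardinal and $wL(X)\cdot\chi(X)<\theta$, then $|X|<\theta$.
\end{proposition}

\begin{proof}
Let $\kappa=wL(X)\cdot\chi(X)$, and fix local bases $\{V_\alpha(p):\alpha<\kappa\}$. Suppose $|X|\ge\theta$. Then $X$ carries a free $\theta$-complete ultrafilter, to which ``almost all'' will refer.

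There is $\alpha<\kappa$ such that, for each $x\in X$, we have $x\notin V_\alpha(p)$ for almost all $p$. Otherwise, for each $\alpha$ we could pick $x_\alpha$ lying in $V_\alpha(p)$ for almost all $p$. Almost all $p$ would then belong to the closure of $\{x_\alpha:\alpha<\kappa\}$, a set of size at most $2^{2^\kappa}<\theta$.

By regularity and $\theta$-completeness, there is $\beta$ with $\overline{V_\beta(p)}\subseteq V_\alpha(p)$ for almost all $p$. By $\theta$-completeness again, each $x$ has an index $\gamma(x)$ such that $V_{\gamma(x)}(x)\cap V_\beta(p)=\emptyset$ for almost all $p$. Hence any $\kappa$ members of the cover $\{V_{\gamma(x)}(x):x\in X\}$ all miss a single $V_\beta(p)$. This contradicts $wL(X)\le\kappa$.
\end{proof}

Moore spaces have a $G_\delta$-diagonal of rank 2. So Theorem \ref{B} also answers, negatively, the question in \cite[Section 3]{BCG} of whether weakly Lindel\"of spaces with such a diagonal have size at most $2^{\cont}$. Non-measurable cardinals appeared earlier in a related setting: Bella and Yaschenko \cite{BY} built almost Lindel\"of first-countable Hausdorff spaces of arbitrarily large non-measurable size. Such spaces cannot be regular once their size exceeds $\cont$.

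\section{Large quasi-Lindel\"of spaces}

The Hausdorff example of \cite{BGW} contains a countable set such that any open family covering it has dense union. We need a set of that kind inside every large closed set. The next lemma produces many of them by weakening a given topology.

\begin{lemma}\label{coarse} Let $\mu\in\{\omega,\omega_1\}$. Let $B$ be an infinite space with a locally finite partition into sets $Z_n$ $(n<\omega)$ and possibly empty sets $Y_\xi$ $(\xi<\mu)$. Suppose that each $Z_n$ consists of isolated points and has size $|B|$. Then $B$ has a coarser Hausdorff topology such that the resulting space $X$ satisfies $\chi(X)\le\chi(B)\cdot\mu$ and
\begin{enumerate}
\item[$(*)$] every open family in $X$ whose union meets $\mu$ many of the sets $Y_\xi$ has a countable subfamily with dense union.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an injection of $\mu$ into $2^\omega$ which sends $\mu$ many ordinals into each basic clopen set. Let $\mathcal P_n$ be the partition of $\mu$ according to the first $n$ digits of the image. Its $2^n$ cells are unbounded in $\mu$.

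Take an object $\infty\notin B$. As in the Hewitt-Marczewski-Pondiczery theorem, let $\Phi_n$ be the set of functions $\mu\to B\cup\{\infty\}$ that are constant on each cell of $\mathcal P_n$. The sets $\Phi_0$ and $\Phi_{n+1}\setminus\Phi_n$ have size $|B|$. So there is a bijection $z\mapsto f_z$ from $Z=\bigcup_nZ_n$ onto $\bigcup_n\Phi_n$ with $f_z\in\Phi_n$ for $z\in Z_n$. Every finite partial function from $\mu$ to $B\cup\{\infty\}$ extends to some $f_z$.

For $y\in Y_\xi$, let $f_y$ be the function with domain $[\xi,\mu)$ whose value is $y$ at $\xi$ and $\infty$ elsewhere. For $x\in B$, finite $F\subseteq\mu$ and open $W\subseteq B$, put
$$[x,F]=\{z\in Z:f_x\restriction F\subseteq f_z\},\qquad W^F=W\cup\bigcup_{x\in W}[x,F].$$
Each $W^F$ is open in $B$, and it decreases when $W$ shrinks or $F$ grows. If $z\in[x,F]$, then $\{z\}$ is open in $B$ and $\{z\}^F=[z,F]\subseteq[x,F]$. It follows that the sets $W^F$ are a base for a coarser topology. Moreover, those with $W$ in a given local base of $B$ at $x$ form a local base at $x$. This defines $X$ and bounds its character.

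\medskip
\noindent{\bf Claim 1.} $X$ is Hausdorff.

\begin{proof}[Proof of Claim 1]
Two distinct points have disjoint open neighbourhoods $W,W'$ in $B$ with
$$W\cup W'\subseteq\bigcup_{k\le n}Z_k\cup\bigcup_{\xi\in R}Y_\xi$$
for some $n$ and some finite $R$. Obtain $F$ from $R$ by adding, from each cell of $\mathcal P_n$, an ordinal above all members of $R$. For distinct $v,v'\in W\cup W'$, the functions $f_v\restriction F$ and $f_{v'}\restriction F$ are incompatible:
\begin{itemize}
\item If $v,v'\in Z$, then $f_v$ and $f_{v'}$ are distinct members of $\Phi_n$, and $F$ meets every cell.
\item If $v\in Y_\xi$ and $v'\in Z$, let $P$ be the cell of $\mathcal P_n$ containing $\xi$. On $F\cap P$ the function $f_{v'}$ is constant, while $f_v$ takes two values.
\item If $v\in Y_\xi$ and $v'\in Y_\eta$ with $\eta\le\xi$, then $f_v(\xi)=v$ and $f_{v'}(\xi)\in\{v',\infty\}$.
\end{itemize}
So $[v,F]\cap[v',F]=\emptyset$. Also $v\notin[v',F]$, for otherwise $v\in Z$ and then $v\in[v,F]$ as well. Hence $W^F\cap(W')^F=\emptyset$.
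\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent{\bf Claim 2.} $X$ satisfies $(*)$.

\begin{proof}[Proof of Claim 2]
Let $\mathcal U$ be as in $(*)$. For $k<\omega$, recursively choose $y_k\in Y_{\xi_k}$, $U_k\in\mathcal U$ and a finite $F_k$, so that $[y_k,F_k]\subseteq U_k$ and $\xi_{k+1}>\max(F_k\cup\{\xi_k\})$. The functions $f_{y_k}\restriction F_k$ have pairwise disjoint domains.

Every non-empty open set contains some $[x,F]$, and for some $k$ the domain of $f_{y_k}\restriction F_k$ misses $F$. Then $f_x\restriction F$ and $f_{y_k}\restriction F_k$ have a common extension $f_z$, and $z\in[x,F]\cap U_k$. So $\bigcup_kU_k$ is dense.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

The two claims prove the lemma.
\end{proof}

It remains to build spaces $B$ whose large closed sets meet many of the $Y_\xi$. For Theorem \ref{C} we add limit points by recursion, in the manner of van Douwen \cite{vD}. The assumption $\mathfrak b=\cont$, which is customary in such constructions, is avoided by means of the base matrix theorem.

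\begin{theorem} (Balcar, Pelant and Simon \cite{BPS}) There are a cardinal $\mathfrak h\le\mathfrak b$ and maximal almost disjoint families $\mathcal T_\alpha\subseteq[\omega]^\omega$, for $\alpha<\mathfrak h$, with the following properties. If $\alpha<\beta$, then each member of $\mathcal T_\beta$ is almost contained in a member of $\mathcal T_\alpha$. Every infinite subset of $\omega$ almost contains a member of $\mathcal T=\bigcup_\alpha\mathcal T_\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{C}]
We build a space $B=\bigcup_{\delta<\cont^+}B_\delta$ out of disjoint \emph{fibres} $B_\delta$ of size $\le\cont$. Write $\rho(x)=\delta$ for $x\in B_\delta$, and $B_{<\delta}=\bigcup_{\gamma<\delta}B_\gamma$. When a point $x$ is introduced, it receives a \emph{height} $h(x)<\omega$ and a decreasing local base $\{K_m(x):m<\omega\}$ of compact open sets. These never change afterwards. We keep the space Hausdorff and maintain:
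\begin{enumerate}
\item[(i)] $\rho$ is continuous with respect to the order topology of $\cont^+$;
\item[(ii)] $h(v)<h(x)$ for all $v\in K_0(x)\setminus\{x\}$.
\end{enumerate}
These properties pass to increasing unions. Fix an almost disjoint family $\{A_\zeta:\zeta<\cont\}$ of infinite subsets of $\omega$.

At stage $\delta$, put into $B_\delta$ the isolated points $(\delta,n,k)$ for $n,k<\omega$, where $(\delta,n,k)$ has height $n$. Nothing else is added unless $\delta$ has cofinality $\omega$. In that case, fix $\delta_0<\delta_1<\cdots$ cofinal in $\delta$. The \emph{columns} $I_i=\rho^{-1}(\delta_i,\delta_{i+1}]$ are disjoint and open by (i). A \emph{task} is an infinite subset of $\bigcup_iI_i$ which has constant height and at most one point in each column. List the tasks as $\{S_\zeta:\zeta<\cont\}$.

By recursion on $\zeta$ we declare some indices \emph{active}. An active $\zeta$ receives a set $t_\zeta\in\mathcal T$ and an open set $T_\zeta\subseteq\bigcup_{i\in t_\zeta}I_i$ which has compact intersection with each column. We declare $\zeta$ active exactly when $S_\zeta\cap T_\eta$ is finite for all active $\eta<\zeta$.

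Suppose $\zeta$ is active, and write $S_\zeta=\{s_i:i\in a\}$ with $s_i\in I_i$. The set $a$ has $\cont$ pairwise almost disjoint infinite subsets, so it almost contains $\cont$ pairwise almost disjoint members of $\mathcal T$. Each earlier $t_\eta$ is almost contained in at most one of these. We can therefore choose $t_\zeta\subseteq^*a$ in $\mathcal T$ which almost contains no earlier $t_\eta$. In particular the chosen sets are all distinct.

Say $t_\zeta\in\mathcal T_\beta$, and let $R$ be the set of active $\eta<\zeta$ with $t_\eta\cap t_\zeta$ infinite. For $\eta\in R$, the set $t_\eta$ must be the unique member of some $\mathcal T_\alpha$, $\alpha<\beta$, that almost contains $t_\zeta$. Hence $|R|\le|\beta|<\mathfrak b$.

Let $\eta\in R$. For all but finitely many $i\in a$, the point $s_i$ lies outside the compact set $T_\eta\cap I_i$, so there is $g_\eta(i)$ with $K_{g_\eta(i)}(s_i)\cap T_\eta=\emptyset$. Choose $g:a\to\omega$ which eventually dominates every $g_\eta$, $\eta\in R$, and satisfies $K_{g(i)}(s_i)\subseteq I_i$ for all $i\in a$. Put
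$$T_\zeta=\bigcup\{K_{g(i)}(s_i):i\in a\cap t_\zeta\}.$$
For every active $\eta<\zeta$, whether or not it is in $R$, the set $T_\zeta\cap T_\eta$ meets only finitely many columns. Add to $B_\delta$ a point $y_\zeta$, whose height is one more than that of the points of $S_\zeta$, with
$$K_m(y_\zeta)=\{y_\zeta\}\cup\Big(T_\zeta\cap\bigcup_{i\ge m}I_i\Big)\cup\{(\delta,0,k):k\in A_\zeta,\ k\ge m\}.$$
These sets are compact and open, and (i) and (ii) are preserved. Points in different fibres are separated by (i). Points of $B_\delta$ are separated by the almost disjointness of the sets $T_\zeta$ and of the sets $A_\zeta$. This completes the construction.

Every task at $\delta$ has infinite intersection with some $T_\eta$, and so accumulates at $y_\eta$. By (ii), the height of $y_\eta$ exceeds that of the task. Note also that each fibre lies in the closure of its countably many isolated points.

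\medskip
\noindent{\bf Claim.} If a closed set $C\subseteq B$ meets uncountably many fibres, then it contains non-isolated points of $B$ of arbitrarily large height.

\begin{proof}[Proof of the Claim]
Let $n$ be any height such that $C_n=C\cap h^{-1}(n)$ meets uncountably many fibres; there is at least one. The set $\rho[C_n]$ has uncountably many limit points $\delta$ of cofinality $\omega$. At each such $\delta$ the set $C_n$ contains a task, so $C\cap B_\delta$ contains a non-isolated point of height greater than $n$. Uncountably many of these points have the same height $n'>n$. Now repeat the argument with $n'$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Let $Z_n$ and $Y_n$ be the sets of isolated and of non-isolated points of height $n$. Then $|Z_n|=|B|=\cont^+$, and the partition is locally finite by (ii). Lemma \ref{coarse} with $\mu=\omega$ gives a first-countable space $X$.

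Let $\mathcal U$ be an open family in $X$ covering a closed set $C$. Then $C$ is closed in $B$ as well. If $C$ meets uncountably many fibres, the Claim and $(*)$ give a countable subfamily of $\mathcal U$ with dense union. Otherwise there is a countable set $D$ whose closure in $B$, and hence in $X$, contains $C$. Any countable $\mathcal V\subseteq\mathcal U$ covering $D\cap\bigcup\mathcal U$ then has $C\subseteq\overline{\bigcup\mathcal V}$. Thus $wL_c(X)=\omega$.
\end{proof}

For Theorem \ref{D} we take limits along ultrafilters. A point of $\omega^*$ is a \emph{weak P-point} if it is not an accumulation point of any countable subset of $\omega^*$. Kunen \cite{K} proved that there are $2^{\cont}$ weak P-points.

\begin{proof}[Proof of Theorem \ref{D}]
Choose weak P-points $p_\xi$, for $\xi<\omega_1$, none of which is the image of an earlier one under a map $\omega\to\omega$. We define pairwise disjoint sets $B_s$, indexed by the sequences $s=\langle n,\xi_1,\dots,\xi_d\rangle$ with $n,d<\omega$ and $\xi_i<\omega_1$. The points of $B_s$ have \emph{depth} $d$.

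Let $B_{\langle n\rangle}=Z_n$ be a set of size $\lambda$. Let $B_{s^\frown\xi}$ be the set of ultrafilters on $B_s$ of the form $g(p_\xi)$, where $g:\omega\to B_s$ is injective. By the choice of the $p_\xi$, different values of $\xi$ give different ultrafilters. Since $\lambda^\omega=\lambda$, every $B_s$ and also $B=\bigcup_sB_s$ have size $\lambda$.

Declare $O\subseteq B$ open if $O\cap B_s\in u$ whenever $u\in O\cap B_{s^\frown\xi}$. Points of depth $0$ are isolated. Given a point of $B_s$ of positive depth, choose a countable member of it, then a countable member of each point of that set, and so on down to depth $0$. This yields a countable open neighbourhood inside $\bigcup_{t\subseteq s}B_t$. So $\chi(B)\le\cont$, and the partition into the sets $B_s$ is locally finite.

\medskip
\noindent{\bf Claim.} $B$ is Hausdorff.

\begin{proof}[Proof of the Claim]
Countably many points of the same positive depth have pairwise disjoint countable members. It suffices to check this for ultrafilters on a single $B_s$. These concentrate on one countable set $N$ and are weak P-points of $N^*$. So they form a countable discrete subset of $\beta N$, which has a disjoint expansion by clopen sets.

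Given $x\ne x'$, we define disjoint countable sets $W_d,W'_d$ of points of depth $d$, by downward recursion from the larger of the two depths. Assign to the points of $W_{d+1}\cup W'_{d+1}$ (none, at the first step) pairwise disjoint countable members omitting $x$ and $x'$. Let $W_d$ be the union of the sets assigned to points of $W_{d+1}$, together with $x$ if $x$ has depth $d$. Define $W'_d$ likewise from $W'_{d+1}$ and $x'$. Then $\bigcup_dW_d$ and $\bigcup_dW'_d$ are disjoint open neighbourhoods of $x$ and $x'$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

List the sets $B_s$ of positive depth, without repetition, as $\{Y_\xi:\xi<\omega_1\}$. Every uncountable closed $C\subseteq B$ meets uncountably many of them. This is clear if $C$ meets each $B_s$ in a finite set. Otherwise there is an injection $g:\omega\to C\cap B_s$ for some $s$, and then $g(p_\xi)\in C\cap B_{s^\frown\xi}$ for every $\xi$.

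Lemma \ref{coarse} with $\mu=\omega_1$ gives a space $X$ with $\chi(X)\le\cont$. Let an open family $\bigcup_{n<\omega}\mathcal U_n$ cover a closed set $C\subseteq X$. If $C$ is countable, then countably many members cover it. Otherwise some $\bigcup\mathcal U_n$ meets uncountably many $Y_\xi$, and by $(*)$ a countable subfamily of that $\mathcal U_n$ has dense union. So $X$ is strictly quasi-Lindel\"of.
\end{proof}

\begin{corollary} There is a strictly quasi-Lindel\"of space $X$ with $pwL_c(X)>\omega$ and $|X|>2^{\chi(X)}=2^{sqL(X)\chi(X)}$.
\end{corollary}

\begin{proof}
Take $\lambda=(2^{\cont})^+$ in Theorem \ref{D}. Theorem \ref{bs} forces $pwL_c(X)>\cont$.
\end{proof}

\section{Open Questions}

The proof of Theorem \ref{A} needs a full local base at each point of the model in its last step. A version with the $\pi$-character would also contain the bounds of Sun \cite{Sun} and of Gotchev, Tkachenko and Tkachuk \cite{GTT}. We have not been able to prove or refute it.

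\begin{question}
Does every Hausdorff space $X$ satisfy $|X|\le\pi\chi(X)^{pwL_c(X)\cdot\psi_c(X)\cdot ot(X)}$?
\end{question}

Theorem \ref{B} determines how large a regular first-countable weakly Lindel\"of space can be. We have no such exact result for Theorem \ref{C}, whose proof depends on there being only $\cont$ tasks at each stage.

\begin{question}
Are there first-countable quasi-Lindel\"of Hausdorff spaces of arbitrarily large non-measurable size?
\end{question}

Lastly, the spaces of Section 3 are meagre, since each $X_{<n}$ is closed and nowhere dense.

\begin{question}
Does $|X|\le 2^{wL(X)\chi(X)}$ hold for every regular Baire space $X$?
\end{question}

\end{document}
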